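\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Obstructions to deforming tetrahedral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tetrahedral curve is defined by an intersection of powers of the ideals of the six coordinate lines of $\PP^3$. Migliore and Nagel asked whether every minimal tetrahedral curve is a smooth point of the Hilbert scheme. We determine, in terms of the six exponents, exactly which tetrahedral curves are smooth points, whether minimal or not. Almost all minimal ones are singular points, and the number of irreducible components through such a point is unbounded.
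\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of any characteristic, let $S:=K[x_1,x_2,y_1,y_2]$, and let $\mm$ be the ideal generated by the variables. By a \emph{curve} we mean a locally Cohen--Macaulay subscheme $C\subseteq\PP^3$ of pure dimension one. It is \emph{unobstructed} if the Hilbert scheme $\HH$ of $\PP^3$ is smooth at $C$, and \emph{obstructed} otherwise. If $I$ is the saturated ideal of $C$, the \emph{Rao module} of $C$ is
$$M(I):=H^1_{\mm}(S/I).$$
It vanishes exactly when $C$ is arithmetically Cohen--Macaulay (ACM), and ACM curves are unobstructed by a theorem of Ellingsrud \cite{E}. Kleppe \cite{K} characterized the unobstructed curves whose Rao module lies in a single degree. For larger Rao modules much less is known, even when $I$ is a monomial ideal.

\begin{Definition}
The \emph{tetrahedral curve} with weights $(a,m_{11},m_{12},m_{21},m_{22},b)\in\mathbb{N}^6\setminus\{0\}$ is the curve with ideal
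$$I=(x_1,x_2)^a\cap(y_1,y_2)^b\cap\bigcap_{i,j\in\{1,2\}}(x_i,y_j)^{m_{ij}}.$$
It is \emph{minimal} if, possibly after a permutation of the variables,
\begin{equation}\label{minimal}
m_{1j}+m_{2j}<a\quad\text{and}\quad m_{i1}+m_{i2}<b\qquad\text{for } i,j=1,2.
\end{equation}
\end{Definition}

These curves were introduced by Migliore and Nagel \cite{MN}, who extended work of Schwartau. They showed that every non-ACM tetrahedral curve arises from a minimal one by basic double links, and that the minimal ones have linear resolutions and are minimal in their even liaison classes. Resolutions of arbitrary tetrahedral curves were studied in \cite{FMN}, the ACM ones were classified in \cite{F}, and the Rao modules were computed by Giang and Hoa \cite{GH} with Takayama's formula.

Migliore and Nagel also proved that a minimal tetrahedral curve is unobstructed if its Rao module has diameter at most two, or if all $m_{ij}$ are zero \cite[Section 6]{MN}. They checked further cases by computer and asked whether \emph{all minimal tetrahedral curves are unobstructed}. To our knowledge this question has remained open.

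We answer it by classifying all unobstructed tetrahedral curves, see Theorem~\ref{main}. For the minimal ones the result is as follows. Put
$$s:=\max\{m_{11}+m_{22},\,m_{12}+m_{21}\}.$$
A curve satisfying (\ref{minimal}) is unobstructed if and only if
\begin{equation}\label{criterion}
m_{1j}+m_{2j}\leq\max\{2,\,s-b+3\}\quad\text{and}\quad m_{i1}+m_{i2}\leq\max\{2,\,s-a+3\}
\end{equation}
for $i,j=1,2$. Thus the answer is negative for almost all weights. The smallest counterexample is $(4,2,0,1,0,3)$, a curve of degree $20$. We show that a minimal tetrahedral curve of degree $d$ nevertheless lies on a generically smooth component of the expected dimension $4d$, see Corollary~\ref{mincor}. It can lie on arbitrarily many further components, see Theorem~\ref{many}.

The proof has two parts. We compute the obstruction space exactly from the multigraded structure of the Rao module. We then regard $I$ as a truncation of the ideal of four fat points of $\PP^1\times\PP^1$, and move these points to see how much of the obstruction space disappears.

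Section 1 contains the tools from local cohomology and deformation theory. In Section 2 we study truncations of ideals of finite subschemes of $\PP^1\times\PP^1$. In Section 3 we compute the obstruction space of a tetrahedral curve and bound that of a suitable deformation. The main results are deduced in Section 4.

\section{Preliminaries}

We give $S$ the bigrading with $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. A single subscript on a module refers to the total degree. We write $c_+:=\max\{c,0\}$ and
$$P:=(x_1,x_2),\qquad Q:=(y_1,y_2),\qquad D:=a+b.$$
For a bigraded module $Y$, the symbols $Y_{\geq a,*}$, $Y_{*,\geq b}$ and $Y_{\geq a,\geq b}$ denote the evident truncations, and
$$Y_{<a,<b}:=Y/(Y_{\geq a,*}+Y_{*,\geq b}).$$

\subsection{The Rao module}
The ideal of a tetrahedral curve is $I=J_{\geq a,\geq b}$, where $J:=\bigcap_{i,j}(x_i,y_j)^{m_{ij}}$. We call the curve \emph{normalized} if $a+b\geq s$. This can always be arranged by permuting the variables. The next result is due to Giang and Hoa \cite[Section 3]{GH}. We recall the argument, because we need the module structure.

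\begin{Lemma}\label{rao}
For a normalized tetrahedral curve, $M(I)\cong J_{<a,<b}$ as $\mathbb{Z}^4$-graded modules. In particular, the curve is ACM if and only if $J_{a-1,b-1}=0$.
\end{Lemma}

\begin{proof}
For a monomial $u\in S$, let $\Delta_u$ be the simplicial complex of those sets $G$ of variables for which $u\notin IS[G^{-1}]$. By Takayama's formula \cite{T}, the component of $M(I)$ in the multidegree of $u$ is $\widetilde H^0(\Delta_u;K)$. The identification comes from the \v{C}ech complex, and under it multiplication by a variable $z$ is restriction to $\Delta_{zu}\subseteq\Delta_u$. In a multidegree with negative entries one has to pass to a link in one of the $\Delta_u$, see \cite[Lemma 1.5]{L}, and a nonzero component of $M(I)$ there requires an isolated vertex of $\Delta_u$.

The facets of $\Delta_u$ are the complements of those pairs of variables whose primary component does not contain $u$. So $\Delta_u$ has no isolated vertex, and it is disconnected only when it consists of two disjoint edges. If these edges are $\{x_1,y_1\},\{x_2,y_2\}$ or $\{x_1,y_2\},\{x_2,y_1\}$, then $a+b\leq\deg u\leq s-2$, which is impossible. Hence $\Delta_u$ is disconnected exactly when $u\in J$, $u\notin P^a$ and $u\notin Q^b$. All these $u$ have the same complex, so the restriction maps between them are identities.
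\end{proof}

We also use basic double links, see \cite{Mi}. Let $I'$ be the ideal of a curve, $\ell$ a linear form, and $g\in I'$ a form of degree $c$ not divisible by $\ell$. Then $I=\ell I'+(g)$ is the ideal of a curve, there is an exact sequence
\begin{equation}\label{bdl}
0\to S(-c-1)\to I'(-1)\oplus S(-c)\to I\to 0,
\end{equation}
and $M(I)\cong M(I')(-1)$.

\subsection{The scheme of complexes}
Let $I$ be the ideal of any curve $C$, and fix a graded free resolution
$$L_\bullet:\quad 0\to L_2\xrightarrow{\,B\,}L_1\xrightarrow{\,A\,}L_0$$
of $I$, not necessarily minimal. Let $X$ be the subscheme of $\Hom(L_1,L_0)_0\times\Hom(L_2,L_1)_0$ of the pairs whose composite is zero. The differential of its equations at $(A,B)$ is
$$\partial(A',B')=A'B+AB'\in\Hom(L_2,L_0)_0.$$
The cokernel of $\partial$ is $\Ext^2_S(I,I)_0$. Since $\Ext^2_S(I,I)=\Ext^2_S(I,S)\otimes I$, local duality gives
\begin{equation}\label{dual}
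\Ext^2_S(I,I)_0^{\,*}\cong\Hom_S(I,M(I))_{-4}.
\end{equation}
If $I$ is bigraded, bidegree $(i,-i)$ on the left corresponds to bidegree $(-2-i,-2+i)$ on the right. We denote the dimension of the space (\ref{dual}) by $\omega(I)$.

The following comparison is of a well-known kind, cf. \cite{PS,MDP,K}. We prove the version that we need.

\begin{Proposition}\label{compare}
Suppose that, for some integer $c$, we have $I_j=0$ for $j<c$ and $M(I)_j=0$ for $j\geq c$. Then $T_C\HH\cong\Ext^1_S(I,I)_0$. Moreover, there is a smooth morphism from the completion of $X$ at $(A,B)$ to the completion of $\HH$ at $C$, whose differential is the natural map $\Ker\partial\to\Ext^1_S(I,I)_0$. In particular, $C$ is unobstructed if and only if $X$ is smooth at $(A,B)$.
\end{Proposition}

\begin{proof}
Let $\Def_I$ be the functor of flat graded deformations of the module $I$ over Artinian local $K$-algebras $R$ with residue field $K$. Its tangent space is $\Ext^1_S(I,I)_0$. A complex lifting $L_\bullet$ resolves a flat deformation of $I$, and resolutions lift along flat deformations. So the completion of $X$ maps smoothly to $\Def_I$. It remains to identify $\Def_I$ with the local Hilbert functor.

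Let $C_R\subseteq\PP^3_R$ be a deformation of $C$ with ideal sheaf $\mathcal I_R$. By induction on the length, $H^0(\mathcal I_R(j))=0$ for $j<c$, and $H^1(\mathcal I_R(j)\otimes_RN)=0$ for $j\geq c$ and every finite $R$-module $N$. Hence $I_R:=\bigoplus_jH^0(\mathcal I_R(j))$ is flat and commutes with base change. It is therefore a deformation of $I$.

Conversely, let $Y$ be a deformation of the module $I$. The sheaf $\widetilde Y$ is invertible on $U:=\PP^3_R\setminus C$, and the determinant of a resolution lifting $L_\bullet$ shows that it is trivial there. As $C$ has codimension two, $H^0(U,\mathcal O(j))=S_j\otimes R$. A trivialization therefore gives a graded map $Y\to S\otimes R$, unique up to a unit of $R$, which we may choose to lift the inclusion $I\subseteq S$. This map is injective with flat cokernel, so it defines a deformation $C_R$. Its image lies in $I_R$, and equals $I_R$ by Nakayama's lemma. The two constructions are thus mutually inverse.
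\end{proof}

By a \emph{family through $I$} we mean a homogeneous ideal of $S\otimes\mathcal O(T)$ with flat quotient, where $(T,0)$ is a pointed smooth irreducible affine curve, whose fibers $I_t$ are ideals of curves and satisfy $I_0=I$.

\begin{Corollary}\label{constant}
In the situation of Proposition~\ref{compare} the following hold.

{\em (1)} If $\omega(I)=0$, then $C$ is unobstructed.

{\em (2)} If $C$ is unobstructed and $(I_t)$ is a family through $I$, then $\omega(I_t)=\omega(I)$ for general $t$.
\end{Corollary}

\begin{proof}
Statement (1) is the Jacobian criterion for $X$. For (2), shrink $T$ so that $L_\bullet$ lifts to a resolution of the family. This gives a morphism $T\to X$, and the cokernel of $\partial$ at the image of $t$ has dimension $\omega(I_t)$. The rank of $\partial$ is constant near a smooth point of $X$.
\end{proof}

\section{Truncated ideals of points}

In this section $Z$ is any subscheme of $\PP^1\times\PP^1$ of finite length $n$, and $J:=\bigoplus_{i,j}H^0(\mathcal I_Z(i,j))\subseteq S$ is its ideal. We fix $a,b\geq1$ and put
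$$I:=J_{\geq a,\geq b}=J\cap P^a\cap Q^b.$$
Every associated prime of $I$ defines a line of $\PP^3$. So $I$ is the ideal of a curve $C=C(Z)$, of degree
$$d=\tbinom{a+1}{2}+\tbinom{b+1}{2}+n.$$
We say that $Z$ is \emph{independent in bidegree $(i,j)$} if $S_{i,j}\to H^0(\mathcal O_Z(i,j))$ is surjective. It is then independent in all larger bidegrees. Hence the rings $S/I$ form a flat family over the open set of those $Z$ which are independent in bidegree $(a,b)$.

Let $S':=K[x_1,x_2]$. For $j\geq0$ the $S'$-module $J_{*,j}$ is the module of twisted sections of a torsion-free sheaf on $\PP^1$, so it is free of rank $j+1$. We define multisets $\E$ and $\E'$ by
$$J_{*,b}\cong\bigoplus_{e\in\E}S'(-e),\qquad J_{*,b-1}\cong\bigoplus_{e'\in\E'}S'(-e').$$
In the same way the $K[y_1,y_2]$-modules $J_{a,*}$ and $J_{a-1,*}$ define multisets $\F$ and $\F'$. Set
$$\omega_x:=\sum_{\substack{e\in\E\\ e\leq a+2}}\ \sum_{e'\in\E'}(e-e'-2)_+,\qquad
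\omega_y:=\sum_{\substack{f\in\F\\ f\leq b+2}}\ \sum_{f'\in\F'}(f-f'-2)_+.$$

\begin{Lemma}\label{hom}
The space $\Hom_S(I,J_{<a,<b})_{-4}$ is the sum of its components of bidegrees $(-3,-1)$, $(-2,-2)$ and $(-1,-3)$. The first has dimension $\omega_x$, and the last has dimension $\omega_y$.
\end{Lemma}

\begin{proof}
A nonzero bihomogeneous map lowers both degrees, which gives the first statement. A map of bidegree $(-3,-1)$ vanishes on $I_{*,j}$ for $j>b$ and has its image in the part of $y$-degree $b-1$, which is killed by $Q$. So it is the same as an $S'$-linear map of degree $-3$
$$\bigoplus_{e\in\E}S'(-e)_{\geq a}\longrightarrow\bigoplus_{e'\in\E'}S'(-e')/S'(-e')_{\geq a}.$$
Consider one pair $(e,e')$. If $e\geq a$, the source is free on a generator of degree $e$. The space of maps then has dimension $(e-e'-2)_+$ if $e\leq a+2$, and is zero otherwise.

If $e<a$, the source has generators of degree $a$ and relations of degree $a+1$. The target agrees with $S'(-e')$ in degrees $a-3$ and $a-2$. Hence the space of maps is
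$$\Hom_{S'}(S'(-e)_{\geq a},S'(-e'))_{-3}=S'_{e-e'-3},$$
again of dimension $(e-e'-2)_+$. The case of bidegree $(-1,-3)$ is symmetric.
\end{proof}

For minimal tetrahedral curves, the linear resolution in the next result is \cite[Theorem 4.2]{MN}.

\begin{Proposition}\label{linear}
{\em (1)} If $Z$ is independent in bidegree $(a,b)$, then $M(I)\cong J_{<a,<b}$.

{\em (2)} Suppose that $Z$ is independent in bidegree $(a-1,b-1)$, and let $\mu:=ab-n=\dim J_{a-1,b-1}$. Then $\omega(I)=\omega_x+\omega_y$, and $I$ has a linear resolution with
\begin{gather*}
L_0=S(-a,-b)^{\mu+D+1},\qquad L_2=S(-a-1,-b-1)^{\mu},\\
L_1=S(-a-1,-b)^{\mu+a}\oplus S(-a,-b-1)^{\mu+b}.
\end{gather*}
\end{Proposition}

\begin{proof}
(1) For a bigraded module $Y$, the exact sequence
$$0\to Y_{\geq a,\geq b}\to Y_{\geq a,*}\oplus Y_{*,\geq b}\to Y\to Y_{<a,<b}\to0$$
ends in an $\mm$-torsion module. It therefore yields a natural map
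$$\theta_Y\colon Y_{<a,<b}\to H^2_\mm(Y_{\geq a,\geq b}).$$
The map $\theta_S$ is bijective, because $S$, $P^a$ and $Q^b$ have depth at least three.

Now let $Y:=\bigoplus_{(i,j)\in\mathbb Z^2}H^0(\mathcal O_Z(i,j))$. On each of $Y$, $Y_{\geq a,*}$ and $Y_{*,\geq b}$ some linear form acts bijectively, so these modules have no local cohomology. Hence $\theta_Y$ is bijective and $H^1_\mm(Y_{\geq a,\geq b})=0$. By assumption the sequence $0\to I\to P^aQ^b\to Y_{\geq a,\geq b}\to0$ is exact. We obtain an exact sequence
\begin{equation}\label{les}
0\to H^2_\mm(I)\to S_{<a,<b}\to Y_{<a,<b}\to H^3_\mm(I)\to H^3_\mm(P^aQ^b),
\end{equation}
in which $S_{<a,<b}\to Y_{<a,<b}$ is restriction to $Z$. Since $H^2_\mm(I)=M(I)$, this proves (1).

(2) The ideal $P^aQ^b$ is $D$-regular, and restriction is surjective in bidegree $(a-1,b-1)$. By (\ref{les}), $H^2_\mm(I)$ vanishes above degree $D-2$ and $H^3_\mm(I)$ vanishes above degree $D-3$. So $I$ is $D$-regular and has a linear resolution. The modules $L_0$ and $L_1$ are read off from $\dim I_{i,j}=(i+1)(j+1)-n$ for $i\geq a$ and $j\geq b$. The module $L_2$ is determined by local duality, as $M(I)_{D-2}=J_{a-1,b-1}$.

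Let $\varphi\colon I\to M(I)$ have bidegree $(-2,-2)$. The images of the generators lie in $J_{a-2,b-2}$, and the relations between them lie in bidegrees where $M(I)$ agrees with $J$. Thus $\varphi$ lifts to a map $I\to J\subseteq S$ of degree $-4$. Since $\Hom_S(I,S)=S$, this map is zero. Now apply Lemma~\ref{hom}.
\end{proof}

\begin{Proposition}\label{dimension}
If $Z$ is independent in bidegree $(a-1,b-1)$, then
$$2b(b+1)+n+\omega_x\ \leq\ \dim_C\HH\ \leq\ \dim T_C\HH=4d+\omega_x+\omega_y.$$
\end{Proposition}

\begin{proof}
Proposition~\ref{compare} applies with $c=D$. Let $\beta_i$ be the rank of $L_i$. In total degree zero, the complex $\Hom(L_\bullet,L_\bullet)$ has three terms, of dimensions
$$\beta_0^2+\beta_1^2+\beta_2^2,\qquad4\beta_1(\beta_0+\beta_2),\qquad10\beta_0\beta_2.$$
Its Euler characteristic is $1-2D(D+1)+4\mu=1-4d$. As $\Hom_S(I,I)=S$, the formula for $\dim T_C\HH$ follows.

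In bidegree $(1,-1)$ the three terms have dimensions
$$(\mu+a)(\mu+b),\qquad2(\mu+b)\beta_0+2\mu(\mu+a),\qquad3\mu\beta_0.$$
The Euler characteristic is $-2b(b+1)-n$. Together with (\ref{dual}) and Lemma~\ref{hom}, this gives
$$\dim\Ext^1_S(I,I)_{1,-1}=2b(b+1)+n+\omega_x.$$
Choose a subspace $V\subseteq\Ker\partial$ of bidegree $(1,-1)$ that maps isomorphically onto this group. For $(A',B')\in V$, the map $A'B'$ sends the generators of $L_2$ into $(L_0)_{a+3,b-1}=0$. Hence the affine space $(A,B)+V$ is contained in $X$. The induced morphism from its completion to that of $\HH$ is injective on tangent spaces, so it is a closed immersion. This proves the lower bound.
\end{proof}

\section{The obstruction space of a tetrahedral curve}

In this section $C$ is a normalized tetrahedral curve that is not ACM. By Lemma~\ref{rao},
$$\mu:=\dim J_{a-1,b-1}>0.$$
This forces $a,b\geq1$ and $s\leq D-2$. We have $C=C(Z)$, where $Z$ is the union of the fat points defined by the ideals $(x_i,y_j)^{m_{ij}}$, and $n=\sum\binom{m_{ij}+1}{2}$.

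For $p,q\geq0$ the ideal $\{h\in S':hy_1^py_2^q\in J\}$ is principal. Its generator is a monomial of degree
$$e(p,q):=\sum_{i=1}^2\max\{0,\ m_{i1}-p,\ m_{i2}-q\}.$$
Symmetrically we put
$$f(p,q):=\sum_{j=1}^2\max\{0,\ m_{1j}-p,\ m_{2j}-q\}.$$
The multisets of Section 2 are therefore
\begin{equation}\label{lists}
\begin{aligned}
\E&=\{e(p,q):p+q=b\},&\qquad\E'&=\{e(p,q):p+q=b-1\},\\
\F&=\{f(p,q):p+q=a\},&\F'&=\{f(p,q):p+q=a-1\}.
\end{aligned}
\end{equation}

\begin{Definition}
Let $\Gamma=\Gamma(I)$ be the multiset of the positive numbers among the $e-a$ with $e\in\E$ and the $f-b$ with $f\in\F$. Let $r_k$ be the multiplicity of $k$ in $\Gamma$, and put
$$\nu:=\sum_{\substack{e\in\E\\ e\leq a+1}}\ \sum_{e'\in\E'}(e-e'-2)_+\ +\sum_{\substack{f\in\F\\ f\leq b+1}}\ \sum_{f'\in\F'}(f-f'-2)_+.$$
\end{Definition}

\subsection{The computation of $\omega(I)$}

\begin{Proposition}\label{omega}
We have $\omega(I)=\nu+r_2\mu$.
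\end{Proposition}

\begin{proof}
Each $e\in\E$ with $e=a+2$ contributes $\sum_{e'}(a-e')_+=\mu$ to $\omega_x$, and similarly for $\omega_y$. Hence $\omega_x+\omega_y=\nu+r_2\mu$. By Lemmas~\ref{rao} and~\ref{hom}, it remains to show that a map $\varphi\colon I\to J_{<a,<b}$ of bidegree $(-2,-2)$ is zero.

We may assume that $\varphi$ is $\mathbb Z^4$-homogeneous. Let $W$ be the set of monomials of $I$ of bidegree at most $(a+1,b+1)$. The map $\varphi$ vanishes on all other monomials of $I$. There is a Laurent monomial $v$ of bidegree $(2,2)$ such that $\varphi(u)=c_u\,u/v$ for $u\in W$, where $c_u\in K$, and $c_u=0$ unless $u/v\in J$. If $u,u'\in W$ and $u$ divides $u'$, then $c_u=c_{u'}$, since $J_{<a,<b}$ agrees with $J$ in the bidegrees involved.

We claim that $c_u$ does not depend on $u$. It suffices to consider monomials of bidegree $(a+1,b+1)$. We index them by the exponents $(i,j)$ of $x_1$ and $y_1$. Those in $J$ are the lattice points of $[0,a+1]\times[0,b+1]$ with
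$$m_{11}\leq i+j\leq D+2-m_{22},\qquad m_{12}-b-1\leq i-j\leq a+1-m_{21}.$$
If two such points are at distance one, the greatest common divisor of the two monomials lies in $W$, because the coefficient ideals described above are principal. So they have the same $c_u$.

Any two of these points $(i,j)$ and $(i',j')$ are joined by steps of length one. This is clear if they share a coordinate. If $i<i'$ and $j<j'$, then both $(i+1,j)$ and $(i,j+1)$ lie in the rectangle and satisfy the bounds on $i+j$. One of them also satisfies the bounds on $i-j$, since $s\leq D-2$. The other cases are symmetric, and the claim follows.

Suppose that the common value $c_u$ is nonzero, and choose a monomial $v'\neq v$ of bidegree $(2,2)$. Then multiplication by $v'/v$ maps the finite nonempty set of monomials of $J_{a,b}$ into itself. This is impossible.
\end{proof}

\subsection{A free resolution}
The reduction in Lemma~\ref{reduce} is that of \cite[Proposition 3.1]{MN}, and its effect on resolutions was studied in \cite{FMN}. What we need is its effect on $\Gamma$.

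\begin{Lemma}\label{independent}
Suppose that $m_{1l}+m_{2l}\leq i+1$ and $m_{k1}+m_{k2}\leq j+1$ for $k,l=1,2$, and that $s\leq i+j+1$. Then $Z$ is independent in bidegree $(i,j)$.
\end{Lemma}

\begin{proof}
Since $m_{kl}-1\leq\min\{i,j\}$, exactly $\binom{m_{kl}+1}{2}$ monomials of bidegree $(i,j)$ lie outside $(x_k,y_l)^{m_{kl}}$. A monomial outside two of these four ideals would give $i\leq m_{1l}+m_{2l}-2$, or $j\leq m_{k1}+m_{k2}-2$, or $i+j\leq s-2$. So there is none, and $J_{i,j}$ has codimension $n$.
\end{proof}

\begin{Lemma}\label{reduce}
{\em (1)} Suppose that $k:=m_{11}+m_{12}-b>0$. Then $I':=I:x_1$ defines a normalized non-ACM tetrahedral curve with the same $\mu$ and $b$, and with $a-1$ in place of $a$. Moreover, $I=x_1I'+(g)$ is a basic double link with $\deg g=D+k$, and $\Gamma(I)$ is obtained from $\Gamma(I')$ by adding one copy of $k$.

{\em (2)} If $\Gamma\neq\emptyset$, then $\max\Gamma$ is the largest of the four numbers $m_{i1}+m_{i2}-b$ and $m_{1j}+m_{2j}-a$. If $\Gamma=\emptyset$, none of these numbers is positive.
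\end{Lemma}

\begin{proof}
(1) The weights of $I'$ are $(a-1,(m_{11}-1)_+,(m_{12}-1)_+,m_{21},m_{22},b)$. Put $J':=J:x_1$. As $k>0$, every monomial of $J$ of $y$-degree at most $b$ is divisible by $x_1$. Hence $J_{a-1,b-1}=x_1J'_{a-2,b-1}$, which proves the first assertion. For the same reason $J_{*,b}=x_1J'_{*,b}$, so the numbers $e-a$ are the same for $I$ and $I'$.

The multiset $\F$ of $I$ consists of that of $I'$ and the one further element $f(0,a)$. From $s\leq D-2$ and $m_{11}+m_{12}>b$ we get $m_{2j}-m_{1j}<a$ for $j=1,2$. Therefore $f(0,a)=b+k$, and
$$g:=x_2^ay_1^{m_{11}}y_2^{m_{12}}\in I\subseteq I'.$$
Finally, $g$ divides every monomial of $I$ that is not divisible by $x_1$.

(2) By (1) and symmetry, each of the four numbers belongs to $\Gamma$ if it is positive. On the other hand, for $p+q=a$ the definition of $f$ gives
$$f(p,q)\leq\max\{m_{11}+m_{12},\ m_{21}+m_{22},\ s-a\},$$
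and $s-a<b$. The same argument applies to $e$.
\end{proof}

\begin{Proposition}\label{resolution}
The ideal $I$ has a graded free resolution with $L_2=S(-D-2)^\mu$ and
$$L_1=S(-D-1)^{\beta_1}\oplus\bigoplus_{k\in\Gamma}S(-D-k-1),\qquad L_0=S(-D)^{\beta_0}\oplus\bigoplus_{k\in\Gamma}S(-D-k)$$
for some $\beta_0$ and $\beta_1$.
\end{Proposition}

\begin{proof}
If $\Gamma=\emptyset$, then $Z$ is independent in bidegree $(a-1,b-1)$ by Lemmas~\ref{reduce}(2) and~\ref{independent}, and Proposition~\ref{linear} applies. Otherwise, up to symmetry, Lemma~\ref{reduce}(1) applies. We conclude by induction on $|\Gamma|$, taking the mapping cone in (\ref{bdl}).
\end{proof}

\subsection{A deformation of $I$}

\begin{Proposition}\label{deform}
There are a family $(I_t)$ through $I$ and an integer $\mu'\leq\mu$, with $\mu'<\mu$ if $r_1>0$, such that for general $t$
$$\omega(I_t)\leq r_2\mu',\qquad\dim M(I_t)_{D-2}=\mu',\qquad M(I_t)_j=0\ \text{ for }j>D-2.$$
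\end{Proposition}

\begin{proof}
We use induction on the number of elements of $\Gamma$ that are at least $2$.

\vspace{2mm}
\noindent{\it Case 1:} There is no such element. By Lemmas~\ref{reduce}(2) and~\ref{independent}, $Z$ is independent in bidegree $(a,b)$. The Hilbert scheme of $n$ points of $\PP^1\times\PP^1$ is irreducible \cite{Fo}, and general points impose independent conditions on a linear system until it becomes empty. So there is a one-parameter deformation $(Z_t)$ of $Z$, with all members independent in bidegree $(a,b)$, whose general member has an ideal $J_t$ with
\begin{equation}\label{general}
\dim(J_t)_{i,j}=\big((i+1)(j+1)-n\big)_+\qquad\text{for all }i,j\geq0.
\end{equation}
The ideals $I_t:=(J_t)_{\geq a,\geq b}$ form a family through $I$. By Proposition~\ref{linear}(1), the statements on $M(I_t)$ hold with $\mu':=(ab-n)_+\leq\mu$.

Suppose that $r_1>0$, say $m_{11}+m_{12}=b+1$. Then $Z$ meets the ruling $x_1=0$ in a scheme of length $b+1$, so $Z$ is not independent in bidegree $(a-1,b-1)$. Thus $\mu>ab-n$. Since also $\mu>0$, we get $\mu'<\mu$.

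We show that $\omega(I_t)=0$ for general $t$. If $\mu'=0$, then $M(I_t)=0$. If $\mu'>0$, then $Z_t$ is independent in bidegree $(a-1,b-1)$, and $\omega(I_t)$ is the number $\omega_x+\omega_y$ of $Z_t$. Let $\E_t$ and $\E'_t$ be the multisets of $Z_t$, and let $e'\in\E'_t$. Then $(J_t)_{e',b-1}\neq0$, so $(e'+1)b>n$. Taking $i$ large in (\ref{general}) shows that $\sum_{e\in\E_t}e=n$. Taking $(i,j)=(e',b)$ now gives
$$\sum_{e\in\E_t}(e'-e+1)_+=(e'+1)(b+1)-n=\sum_{e\in\E_t}(e'-e+1).$$
Hence $e\leq e'+1$ for all $e\in\E_t$. So $\omega_x=0$, and symmetrically $\omega_y=0$.

\vspace{2mm}
\noindent{\it Case 2:} $k:=\max\Gamma\geq2$. By Lemma~\ref{reduce} and symmetry, we may write $I=x_1I'+(g)$ with $\deg g=D+k$. Take the family $(I'_t)$ and the number $\mu'$ provided by induction. Lift $g$ to forms $g_t\in I'_t$, and shrink the base so that $x_1$ divides no $g_t$. By (\ref{bdl}), the ideals $I_t:=x_1I'_t+(g_t)$ have constant Hilbert function. They form a family through $I$ with $M(I_t)\cong M(I'_t)(-1)$.

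Restriction to $x_1I'_t$ defines a map
$$\Hom_S(I_t,M(I_t))_{-4}\to\Hom_S(I'_t,M(I'_t))_{-4}.$$
An element of its kernel is determined by the image of $g_t$, which lies in $M(I_t)_{D+k-4}$. For general $t$ this space has dimension $\mu'$ if $k=2$, and is zero if $k\geq3$. This gives the required bound.
\end{proof}

\section{Conclusions}

We can now classify the unobstructed tetrahedral curves. All the data in the statement are given in terms of the weights by (\ref{lists}).

\begin{Theorem}\label{main}
Let $C$ be a normalized tetrahedral curve. If $ab=0$ or $\min\E'\geq a$, then $C$ is ACM and unobstructed. Otherwise $C$ is unobstructed if and only if the following three conditions hold:

{\em (1)} no $e\in\E$ satisfies $\min\E'+3\leq e\leq a+1$;

{\em (2)} no $f\in\F$ satisfies $\min\F'+3\leq f\leq b+1$;

{\em (3)} the numbers $1$ and $2$ do not both occur among the $e-a$ with $e\in\E$ and the $f-b$ with $f\in\F$.
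\end{Theorem}

\begin{proof}
The condition ``$ab=0$ or $\min\E'\geq a$'' means that $J_{a-1,b-1}=0$. So the first statement follows from Lemma~\ref{rao} and \cite{E}. Assume now that $C$ is not ACM. Then Proposition~\ref{compare} applies with $c=D$. Conditions (1) and (2) say that $\nu=0$, and (3) says that $r_1r_2=0$.

Suppose that $C$ is unobstructed. By Proposition~\ref{omega} and Corollary~\ref{constant}, the family of Proposition~\ref{deform} satisfies
$$\nu+r_2\mu=\omega(I)=\omega(I_t)\leq r_2\mu'$$
for general $t$. As $\mu'\leq\mu$, we get $\nu=0$. If $r_1>0$, then $\mu'<\mu$, and so $r_2=0$.

Conversely, suppose that $\nu=0$ and $r_1r_2=0$. If $r_2=0$, then $\omega(I)=0$ and $C$ is unobstructed. If $r_1=0$, we form $X$ with the resolution of Proposition~\ref{resolution}. Then $L_1$ has no generator of degree $D+2$, and $L_0$ has none of degree $D+1$. Therefore every composite of maps $L_2\to L_1\to L_0$ of degree zero lies in the subspace
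$$V:=\Hom(L_2,S(-D)^{\beta_0})_0,$$
which has codimension $r_2\mu$ in $\Hom(L_2,L_0)_0$. Thus $X$ is the zero scheme of a morphism to $V$. The image of $\partial$ lies in $V$ and has codimension $\omega(I)=r_2\mu$ in $\Hom(L_2,L_0)_0$, so it equals $V$. By the Jacobian criterion $X$ is smooth at $(A,B)$, and hence $C$ is unobstructed.
\end{proof}

In particular, unobstructedness of a tetrahedral curve does not depend on the characteristic. The next result answers the question of Migliore and Nagel.

\begin{Corollary}\label{mincor}
Let $C$ be a tetrahedral curve of degree $d$ that satisfies {\em (\ref{minimal})}.

{\em (1)} We have $\dim T_C\HH=4d+\nu$, and $C$ lies on a generically smooth component of $\HH$ of dimension $4d$.

{\em (2)} The curve $C$ is unobstructed if and only if it satisfies {\em (\ref{criterion})}.
\end{Corollary}

\begin{proof}
The inequalities (\ref{minimal}) imply $s\leq D-2$. The $i$-th summand of $e(p,b-1-p)$ is the distance from $p$ to the nonempty interval $[m_{i1},b-1-m_{i2}]$. Hence $\min\E'$ is the distance between these two intervals, that is,
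$$\min\E'=(s-b+1)_+<a.$$
So $C$ is normalized and not ACM. Since $e(p,b-p)$ is convex in $p$, we also have
$$\max\E=\max\{m_{11}+m_{21},\ m_{12}+m_{22}\}<a.$$
The symmetric formulas hold for $\F'$ and $\F$. Thus $\Gamma=\emptyset$, and (2) follows from Theorem~\ref{main}.

By Lemma~\ref{independent}, $Z$ is independent in bidegree $(a-1,b-1)$, so Proposition~\ref{dimension} gives $\dim T_C\HH$. The same proposition applies to the general curve $C(Z_t)$ in Case 1 of the proof of Proposition~\ref{deform}. That curve has $\omega=0$, so $\HH$ is smooth of dimension $4d$ there. The component through it contains $C$.
\end{proof}

\begin{Example}
(1) For the minimal curve $(4,2,0,1,0,3)$ we have $d=20$, $\E=\{3,1,0,0\}$, $\E'=\{3,1,0\}$ and $\max\F=2$. Hence $\nu=1$. The curve lies on a component of dimension $80$, has a tangent space of dimension $81$, and is obstructed. No obstructed minimal curve has smaller degree. Indeed, if (\ref{criterion}) fails, then up to symmetry $m_{11}+m_{21}\geq3$, and this forces $a\geq4$, $b\geq3$ and $n\geq4$.

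(2) The curves $(3,2,1,0,0,1)$ and $(4,2,1,1,1,1)$ both have a Rao module of length one, and both have $\nu=0$ and $r_2=\omega(I)=1$. The first has $r_1=0$ and is unobstructed, although its obstruction space is nonzero. The second has $r_1=1$ and is obstructed. These two cases are also covered by \cite{K}.
\end{Example}

\begin{Corollary}
The number of minimal tetrahedral curves with all weights at most $N$ has order $N^6$. Only $O(N^2)$ of them are unobstructed.
\end{Corollary}

\begin{proof}
The first statement is clear from (\ref{minimal}). For the second, we may assume that $s=m_{11}+m_{22}$ and $m_{11}\geq m_{22}$. If the four sums in (\ref{criterion}) are at most $2$, then only $a$ and $b$ are unbounded. Suppose that $m_{1j}+m_{2j}\geq3$ for some $j$. Then (\ref{criterion}) gives $m_{11}+m_{21}\leq s-b+3$, and so
$$m_{11}+m_{12}<b\leq m_{22}-m_{21}+3.$$
Hence $m_{11}$ determines all the weights except $a$, up to boundedly many choices. The remaining case is symmetric.
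\end{proof}

Finally we show that the singularities which occur can involve many components.

\begin{Theorem}\label{many}
Let $m\geq3$. For all sufficiently large $b$, the minimal tetrahedral curve $C$ with weights $(m+1,m,0,0,0,b)$ lies on at least $m-1$ irreducible components of $\HH$ of pairwise different dimensions.
\end{Theorem}

\begin{proof}
Here $a=m+1$, and $Z$ is a single fat point of length $n=\binom{m+1}{2}$. Let $b\geq n$. For $2\leq k\leq m$, let $\Sigma_k$ be the family of sets of $n$ distinct points of $\PP^1\times\PP^1$ of which $k$ lie on the fiber $y_1=0$ of the second projection, while the others lie on $n-k$ further distinct fibers.

Choose distinct scalars $c_0=0,c_1,\ldots,c_{m-1}$. In the coordinates $x_1/x_2$ and $y_1/y_2$, the scheme $Z$ is the limit as $\tau\to0$ of the grids $\{(\tau c_i,\tau c_j):i+j<m\}$. Each grid has $m$ points on $y_1=0$, so it lies in the closure of $\Sigma_k$. Hence so does $Z$. We can therefore choose $Z_k\in\Sigma_k$ which is independent in bidegree $(a-1,b-1)$, and such that every component of $\HH$ through $C(Z_k)$ contains $C$.

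Lagrange interpolation in $y_1,y_2$ shows that the multisets $\E$ and $\E'$ of $Z_k$ both consist of the number $k$, of $n-k$ ones, and of zeros. Thus
$$\omega_x=(k-2)(b-n+k-1)+(k-3)_+(n-k).$$
The elements of $\F$ are at most $n$, so $\omega_y\leq a(a+1)n$. Since $4d=2b(b+1)+2a(a+1)+4n$, the two bounds of Proposition~\ref{dimension} give
$$\dim_{C(Z_k)}\HH=2b(b+1)+(k-2)b+O(1),$$
where the error is bounded in terms of $m$ alone. For large $b$ these $m-1$ numbers are distinct, and each is the dimension of a component through $C$.
\end{proof}

Our results do not determine all the components through an obstructed tetrahedral curve, nor whether $\HH$ is reduced there. The scheme $X$, which is cut out by explicit quadrics, gives a concrete setting for both questions.

\end{document}
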